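\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Hermitian space forms]{A gap theorem for Bismut and Levi-Civita space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hermitian manifold whose Bismut or Levi-Civita connection has nonzero constant holomorphic sectional curvature is conjectured to be K\"ahler. We prove this, in all dimensions and for all canonical connections, when the torsion is small on one ball. No compactness, curvature bound or special type of metric is assumed. The statement fails for the linearized equation, and the proof rests on a quadratic obstruction. We also obtain a stability estimate with optimal exponent.
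\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Recall that a Hermitian manifold $(M^n,g)$ carries the Chern connection $\nabla^c$, the Bismut connection $\nabla^b$ and the Levi-Civita connection $\nabla^g$. They agree exactly when $g$ is K\"ahler, that is, when the torsion $T$ of $\nabla^c$ vanishes. A {\em canonical connection} is a combination
$$ D=(1-\lambda-\mu)\nabla^c+\lambda\nabla^b+\mu\nabla^g,\qquad \lambda,\mu\in\mathbb R, $$
and the line $\mu=0$ consists of the Gauduchon connections. We put
$$ s(D)=\Big(\lambda+\frac{\mu}{2}\Big)^2+\frac{\mu^2}{4},\qquad H^D(X)=\frac{R^D(X,\overline X,X,\overline X)}{|X|^4},\quad 0\neq X\in T^{1,0}M. $$
Thus $s=0,\frac12,1$ for the Chern, Levi-Civita and Bismut connections. The function $H^D$ is the holomorphic sectional curvature of $D$. When it is constant, we call $(M^n,g)$ a {\em $D$-space form}.

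If $R^D$ has the symmetries of a K\"ahler curvature tensor, then $H^D$ determines $R^D$. For $\nabla^b$, these are the {\em Bismut K\"ahler-like} manifolds. They were classified by Zhao and Zheng \cite{ZZ} in dimensions $4$ and $5$, and by Barbaro, Pediconi and Tardini \cite{BPT} in general. Without the symmetries, $H^D$ sees only one component of $R^D$, and the basic problem is the following.

\begin{conjecture}
A compact $D$-space form with $H^D=c\neq0$ is K\"ahler.
\end{conjecture}

The Bismut case was proposed by Chen and Zheng \cite{CZ1}, and the general case by Chen and Nie \cite{CN}. For the Chern connection, the conjecture was recently proved by Wang and Zheng \cite{WZ}, after Qin and Tian \cite{QT} had settled dimension $3$ without compactness. Qin and Tian also showed that $c=0$ does not force Chern flatness when $n\geq7$.

Much less is known for the other connections. Compact surfaces are treated in \cite{SS}, \cite{ADM}, \cite{CZ1}, \cite{CN}. In higher dimensions, the published results that we know of concern special classes, such as Bismut K\"ahler-like metrics \cite{RZ}, certain nilmanifolds and metrics with parallel Bismut torsion \cite{CZ2}, and locally conformally K\"ahler metrics \cite{CZ3}.

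Two new difficulties appear when $s\neq0$. First, the integrability condition on which \cite{WZ} is based acquires second derivatives of $T$. Second, there can be non-K\"ahler local solutions. For instance, the real hyperbolic metric on the unit ball of $\mathbb C^n$, $n\geq2$, is a complete non-K\"ahler $\nabla^g$-space form with bounded torsion.

We do not settle the conjecture in full. Our main result proves it for all metrics whose torsion is small on a single ball. All manifolds are assumed to be connected.

\begin{theorem}\label{thm1}
Given $n\geq2$, $s_0\geq0$ and $0<r\leq1$, there is $\eps>0$ with the following property. Let $(M^n,g)$ be a $D$-space form with $H^D=c\neq0$ and $s(D)\leq s_0$. If $|T|^2\leq\eps|c|$ on some relatively compact ball of radius $r|c|^{-1/2}$, then $g$ is K\"ahler on all of $M$.
\end{theorem}

By the example above, the smallness cannot be dropped, even for complete metrics. The K\"ahler condition is closed, and Theorem \ref{thm1} makes it open among space forms with $c\neq0$. So we have the following.

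\begin{corollary}
In a connected $C^2$-continuous family of Hermitian structures $(J_t,g_t)$ with $H^D=c_t\neq0$, either all members are K\"ahler or none is. Also, a complete noncompact $D$-space form with $c\neq0$ whose torsion tends to zero at infinity is K\"ahler.
\end{corollary}

The rigidity has a quantitative form. Given a constant $c$, let $E=E_{i\bar jk\bar\ell}$ be the tensor, symmetric in $i,k$ and in $j,\ell$, such that
$$ E(X,\overline X,X,\overline X)=(H^D(X)-c)\,|X|^4 .$$

\begin{theorem}\label{thm2}
Given $n\geq2$ and $D$, there are positive constants $\eps$, $C$ and an integer $k$ such that, for $c=\pm1$, any complete Hermitian manifold $(M^n,g)$ with $|T|^2\leq\eps$ satisfies
$$ \sup_M|T|\leq C\,\|E\|_{C^k}^{1/2}. $$
For $c=1$, the exponent $\frac12$ cannot be increased, for any $n$ and $D$.
\end{theorem}

The square root appears because the Fubini--Study metric has non-K\"ahler deformations that keep $H^D$ constant to first order. Hence Theorem \ref{thm1} cannot be obtained by linearization, even on $\mathbb{CP}^n$. We show that, to first order, $\nabla^cT$ is described in the $(1,0)$ directions by a $2$-form $\beta$, from which $T$ can be recovered. The second order terms then force $\beta^2=0$. The key point is that all terms containing $s$ cancel in this obstruction.

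In dimension $3$, the gap becomes arbitrarily large near the Chern connection.

\begin{theorem}\label{thm3}
For any $\Lambda>0$ there is $s_1>0$ with the following property. Let $(M^3,g)$ be a $D$-space form with $H^D=c\neq0$ and $s(D)\leq s_1$. If $|T|^2\leq\Lambda^2|c|$ on some relatively compact ball of radius $|c|^{-1/2}$, then $g$ is K\"ahler.
\end{theorem}

\section{The torsion of Hermitian space forms}\label{tor}

Let $(M^n,g)$ be any Hermitian manifold with $n\geq2$. Fix $D$, write $s=s(D)$, and fix a constant $c$. From now on $\nabla=\nabla^c$, and $R$ is its curvature. We extend $g$ bilinearly and use the conventions
$$T(x,y)=\nabla_xy-\nabla_yx-[x,y],\qquad R(x,y,z,w)=g(R_{xy}z,w).$$
The letters $x,y,p,q,w$ denote vectors in $V=T^{1,0}M$, and $Y,W$ denote vectors in $\overline V$. Covariant derivatives act on tensors and never on their arguments. Thus $\nabla_p\nabla_qT(x,y)$ stands for $(\nabla^2_{p,q}T)(x,y)$. The standard Bianchi and Ricci identities are
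\begin{gather}
R(x,Y,y,W)-R(y,Y,x,W)=-g(\nabla_YT(x,y),W),\label{B1}\\
\nabla_pR(x,Y,y,W)-\nabla_xR(p,Y,y,W)=-R(T(p,x),Y,y,W),\label{B2}\\
\textstyle\sum_{\rm cyc}\nabla_pT(x,y)=-\sum_{\rm cyc}T(T(p,x),y),\label{B3}\\
\nabla_x\nabla_y-\nabla_y\nabla_x=-\nabla_{T(x,y)},\qquad \nabla_p\nabla_Y-\nabla_Y\nabla_p=R_{pY}.\label{Ric}
\end{gather}

Given $Y$, put
$$\xi=g(\cdot,Y),\qquad \tau=\xi\circ T,\qquad K(x,y)=R(x,Y,y,Y),$$
and define $U\in\mbox{End}(V)$ by $g(Ux,W)=g(x,T(Y,W))$. We regard these as tensors having $Y$ as a suppressed argument. Since $T(Y,Y)=0$, the map $U$ and all its covariant derivatives take values in $\ker\xi$. Write $K=S+P$, with $S$ symmetric and $P$ skew-symmetric, and put
$$v(x,y)=\tfrac12\big(\tau(x,Uy)+\tau(y,Ux)\big).$$

The following comparison of holomorphic sectional curvatures is known, see \cite{CN}.

\begin{lemma}\label{lemma1}
With $E(x,y)=E(x,Y,y,Y)$, we have
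\begin{equation}\label{SP}
S(x,y)=c\,\xi(x)\xi(y)+s\,v(x,y)+E(x,y),\qquad P=-\tfrac12\nabla_Y\tau .
\end{equation}
\end{lemma}

\begin{proof}
The second formula is (\ref{B1}). For the first, write $D=\nabla+A$ and $\nabla^b=\nabla+A^b$. Then $A^b_xy=-T(x,y)$ and $A^b_Yx=Ux$. The connection $\nabla^g$ is obtained from $\nabla^b$ by subtracting half of its torsion. Hence $A_xx=0$ and $A_YY=0$, and for $Y=\overline x$,
$$A_Yx=\Big(\lambda+\frac\mu2\Big)Ux+\frac\mu2\,\overline{Ux}.$$
Now $R^D_{xY}=R_{xY}+(\nabla_xA)_Y-(\nabla_YA)_x+[A_x,A_Y]$. As $A$ has skew-symmetric values, the derivative terms do not contribute to $R^D(x,Y,x,Y)$. For $Y=\overline x$, the commutator contributes
$$-|A_Yx|^2=-s|Ux|^2=-s\,\tau(x,Ux).$$
Polarization gives the result.
\end{proof}

By (\ref{B1}) and its conjugate, $R$ is a linear expression in $S$, $\nabla T$ and $\nabla\overline T$. For a symmetric form $S$, write
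$$\cR S=\nabla_x\nabla_xS(y,y)+\nabla_y\nabla_yS(x,x)-(\nabla_x\nabla_y+\nabla_y\nabla_x)S(x,y).$$
We also abbreviate $z=T(x,y)$ and $z_p=\nabla_pT(x,y)$. When $S$ is parallel, the next two identities reduce to those of Wang and Zheng \cite[Lemmas 4.2 and 4.6]{WZ}.

\begin{lemma}\label{lemma2}
On any Hermitian manifold,
\begin{align}
2\nabla_pP(x,y)&=2\nabla_xS(p,y)-2\nabla_yS(p,x)\notag\\
&\qquad+K(z,p)-K(T(p,x),y)+K(T(p,y),x),\label{dP}\\
\cR S+3\nabla_zP(x,y)&=K(z_y-T(y,z),x)-K(z_x-T(x,z),y).\label{star}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{B2}),
\begin{equation}\label{dK}
\nabla_pK(x,y)-\nabla_xK(p,y)=-K(T(p,x),y).
\end{equation}
Add this identity for the triples $(p,x,y)$ and $(y,p,x)$, and subtract it for $(x,y,p)$. This gives (\ref{dP}). The triples $(x,y,y)$ and $(y,x,x)$ give
\begin{align*}
\nabla_xS(y,y)-\nabla_yS(x,y)-\nabla_yP(x,y)&=-K(z,y),\\
\nabla_yS(x,x)-\nabla_xS(x,y)+\nabla_xP(x,y)&=K(z,x).
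\end{align*}
Apply $\nabla_x$ to the first line and $\nabla_y$ to the second, and add. By (\ref{Ric}),
$$\cR S+\nabla_zP(x,y)=K(z_y,x)-K(z_x,y)+(\nabla_yK)(z,x)-(\nabla_xK)(z,y).$$
By (\ref{dK}), the last two terms add up to $-2\nabla_zP(x,y)-K(T(y,z),x)+K(T(x,z),y)$. This proves (\ref{star}).
\end{proof}

For the rest of this section, $c=\pm1$ and $0\leq s\leq s_0$. We shall expand these identities in powers of the torsion.

\begin{definition}
Give weight $1$ to $T$, $\overline T$ and all their covariant derivatives, and weight $3$ to $E$ and all its covariant derivatives. The symbol $O_m$ denotes a tensor given by a universal $U(n)$-equivariant polynomial in these tensors, all of whose monomials have weight at least $m$. Its coefficients are bounded in terms of $n$ and $s_0$.
\end{definition}

Two rules will be used repeatedly.
\begin{itemize}
\item[(i)] A covariant derivative of an $O_m$ is an $O_m$.
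\item[(ii)] Let $L,L'$ be equivariant linear maps with $\ker L\subseteq\ker L'$. Then $L(F)=O_m$ implies $L'(F)=O_m$, because $L'$ factors equivariantly through $L$.
\end{itemize}
Both rules apply to identities that hold only when $\xi(x)=\xi(y)=0$, since restriction to this invariant cone is an equivariant linear map.

By (\ref{SP}) and (\ref{dP}), we have
\begin{gather}
R_{pY}w=\tfrac c2\big(\xi(p)w+\xi(w)p\big)+O_1,\label{R0}\\
\nabla_pP(x,y)=\tfrac c2\big(\tau(x,y)\xi(p)+\tau(p,y)\xi(x)-\tau(p,x)\xi(y)\big)+O_2.\label{P1}
\end{gather}

\begin{lemma}\label{lemma3}
There is a $(2,0)$-form $\beta$, depending linearly and equivariantly on $\nabla T$, such that
\begin{gather}
\nabla_pT(x,y)=2\beta(x,y)p+\beta(p,y)x-\beta(p,x)y+O_2,\label{P2}\\
\nabla_p\beta=O_2,\qquad \nabla_Y\beta=-\tfrac c2\,\tau+O_2.\label{P3}
\end{gather}
Moreover, $(\nabla_p\nabla_xU)y$ is symmetric in $p,x,y$ up to $O_2$.
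\end{lemma}

\begin{proof}
By (\ref{star}) and (\ref{B3}),
$$\xi(z_y)\xi(x)-\xi(z_x)\xi(y)=O_2,\qquad\textstyle\sum_{\rm cyc}\nabla_pT(x,y)=O_2 .$$
Suppose that $F\in V^*\otimes\Lambda^2V^*\otimes V$ satisfies these linear equations exactly. Then $F_y(x,y)\cdot x=F_x(x,y)\cdot y$ in $\mbox{Sym}^2V$. By unique factorization, $F_x(x,y)$ is proportional to $x$. Hence $F_x(x,y)=3\beta(x,y)x$ for a bilinear form $\beta$, which is skew since $F_x(x,x)=0$. The difference
$$F_p(x,y)-2\beta(x,y)p-\beta(p,y)x+\beta(p,x)y$$
is then totally skew with zero cyclic sum, so it vanishes. Projecting $\nabla T$ orthogonally onto the space of such $F$ defines $\beta$, and (\ref{P2}) follows from rule (ii).

Next put $N_p=\nabla_p\beta$. By (\ref{Ric}), $\nabla_x\nabla_pT(x,y)=\nabla_p\nabla_xT(x,y)+O_2$. Thus
\begin{equation}\label{N}
2N_x(x,y)p+\big(N_x(p,y)-3N_p(x,y)\big)x-N_x(p,x)y=O_2 .
\end{equation}
Suppose the left side is exactly zero. Taking $p=y$ gives $N_x(x,y)=0$, so $N$ is totally skew. Then the left side of (\ref{N}) is $-4N_p(x,y)x$, so $N=0$. This proves the first half of (\ref{P3}).

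Put $\gamma=\nabla_Y\beta$. From (\ref{Ric}), (\ref{R0}) and (\ref{P2}) we get
\begin{align}
\nabla_p\nabla_YT(x,y)&=2\gamma(x,y)p+\gamma(p,y)x-\gamma(p,x)y\notag\\
&\quad+\tfrac c2\big(\tau(x,y)p-\xi(p)T(x,y)-\xi(x)T(p,y)+\xi(y)T(p,x)\big)+O_2.\label{mixed}
\end{align}
Take $p=x$ and apply $\xi$. By (\ref{SP}) and (\ref{P1}), the left side becomes $-2c\,\tau(x,y)\xi(x)+O_2$. The right side becomes $(3\gamma-\frac c2\tau)(x,y)\,\xi(x)+O_2$. Hence $\gamma=-\frac c2\tau+O_2$.

Substituting this in (\ref{mixed}), we find that $-\frac2c\nabla_p\nabla_YT(x,y)$ equals
$$\tau(x,y)p+\tau(p,y)x-\tau(p,x)y+\xi(p)T(x,y)+\xi(x)T(p,y)-\xi(y)T(p,x)+O_2.$$
So $g(\nabla_p\nabla_YT(x,y),W)$ is symmetric in $Y,W$ up to $O_2$. On the other hand, (\ref{B1}) and its conjugate give
$$g\big((\nabla_xU)y-(\nabla_yU)x,W\big)=g(\nabla_YT(x,y),W)-g(\nabla_WT(x,y),Y).$$
Applying $\nabla_p$, we see that $(\nabla_p\nabla_xU)y$ is symmetric in $x,y$ up to $O_2$. The symmetry in $p,x$ follows from (\ref{Ric}).
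\end{proof}

To first order, then, the bivector dual to $\overline\beta$ is holomorphic. The next lemma is the obstruction.

\begin{lemma}\label{lemma4}
For all $x,y$, we have $\beta(x,y)^2=O_3$.
\end{lemma}

\begin{proof}
In this proof, $\beta,\tau,P$ without arguments are evaluated on $(x,y)$. By (\ref{P2}), $z_x=3\beta x+O_2$ and $z_y=3\beta y+O_2$. Therefore
$$P(z_y,x)-P(z_x,y)=-6\beta P+O_3.$$
Insert this and (\ref{P1}), with $p=z$, into (\ref{star}). We obtain
\begin{equation}\label{second}
\xi\big(z_y+\tfrac12T(y,z)\big)\xi(x)-\xi\big(z_x+\tfrac12T(x,z)\big)\xi(y)
=\frac32\tau^2+\frac6c\,\beta P+\frac sc\,\cR v+O_3 .
\end{equation}

\smallskip
{\em The case $n\geq3$.} Restrict to the cone $\xi(x)=\xi(y)=0$. We claim that $\cR v=O_3$ there. Expand $\cR v$ by the Leibniz rule. By (\ref{P2}) and its derivative, both $\nabla_p\tau(w,w')$ and $\nabla_q\nabla_p\tau(w,w')$ are $O_2$ whenever $p,w,w'\in\ker\xi$. Since $U$ and $\nabla U$ take values in $\ker\xi$, every term in which $\tau$ is differentiated is $O_3$. Writing $U_{pq}=\nabla_p\nabla_qU$, the remaining terms are
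$$\tau\big(y,\,U_{xx}y-\tfrac12U_{xy}x-\tfrac12U_{yx}x\big)+\tau\big(x,\,U_{yy}x-\tfrac12U_{xy}y-\tfrac12U_{yx}y\big).$$
These are $O_3$ by the last statement of Lemma \ref{lemma3}, which proves the claim.

On the cone, (\ref{second}) now reads
$$c\,\tau^2+4\beta P=O_3 .$$
On the same cone, for an arbitrary $p$, equations (\ref{P1}), (\ref{P2}) and (\ref{P3}) give
$$\nabla_pP=\tfrac c2\,\tau\,\xi(p)+O_2,\qquad\nabla_p\tau=2\beta\,\xi(p)+O_2,\qquad\nabla_p\beta=O_2 .$$
Applying $\nabla_p$ once yields $6c\,\beta\tau\,\xi(p)=O_3$. Applying it again yields $12c\,\beta^2\xi(p)^2=O_3$. Since $n\geq3$, any pair $x,y$ is annihilated by some $\xi\neq0$. Hence $\beta^2=O_3$ by rule (ii).

\smallskip
{\em The case $n=2$.} Let $e_1=x$, $e_2=y$ be a unitary basis, and write $z=ax+by$ and $z_p=a_px+b_py$. Then $T(x,z)=bz$ and $T(y,z)=-az$. Define a symmetric tensor $\Psi$ by
$$\sum\Psi^{ij}\xi(e_i)\xi(e_j)=2\tau^2+\frac6c\,\beta P+\frac sc\,\cR v .$$
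Up to $O_3$, equation (\ref{second}) says that
\begin{equation}\label{Psi}
\Psi^{11}=a_y,\qquad2\Psi^{12}=b_y-a_x,\qquad\Psi^{22}=-b_x .
\end{equation}
We compute $\sum\nabla_i\nabla_j\Psi^{ij}$ in two ways. Note that $\nabla_p\nabla_qT=O_2$ by Lemma \ref{lemma3}.

By (\ref{Ric}), the two outer derivatives in $\nabla_p\nabla_q\nabla_wT$ commute up to $O_3$, while
$$\nabla_p(\nabla_x\nabla_y-\nabla_y\nabla_x)T=-\nabla_{z_p}T+O_3.$$
So (\ref{Psi}) gives
$$\sum\nabla_i\nabla_j\Psi^{ij}=-3\beta(a_x+b_y)+O_3=-18\beta^2+O_3.$$

Now use the definition of $\Psi$. Up to $O_2$, we have $\nabla_p\tau=3\beta\,\xi(p)$ and $\nabla_pP=c\,\tau\,\xi(p)$. Thus the double divergence of $\tau^2$ is $54\beta^2+O_3$, and that of $P$ is $9c\beta+O_2$. Up to $O_3$, the double divergence of $\cR v$ is a sum of $SL(V)$-invariant bilinear pairings of $\beta$ with $\nabla^3U$ and of $T$ with $\nabla^4U$, all derivatives being of type $(1,0)$. By Lemma \ref{lemma3}, for $j\geq2$ the tens $\nabla^jU$, with $Y$ restored as an argument, lies in $\mbox{Sym}^{j+1}V^*\otimes\Lambda^2V$ up to $O_2$. This is an irreducible representation of dimension $j+2$, whereas $\beta$ and $T$ lie in representations of dimensions $1$ and $2$. So these pairings are $O_3$, and
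$$\sum\nabla_i\nabla_j\Psi^{ij}=(108+54)\beta^2+O_3 .$$
Comparing the two values, we get $180\beta^2=O_3$.
\end{proof}

\begin{proposition}\label{prop1}
There are an integer $m$ and a constant $C=C(n,s_0)$ with the following property. At any point where $|\nabla^jT|\leq b\leq1$ and $|\nabla^jE|\leq\delta\leq1$ for $0\leq j\leq m$, we have
$$|T|^2\leq C\big(b^{5/2}+b\,\delta^{1/2}+\delta\big).$$
\end{proposition}

\begin{proof}
Apply $\nabla_Y$ twice to Lemma \ref{lemma4} and use (\ref{P3}). This gives
$$\tau(x,y)^2=-4\beta(x,y)\,\nabla_Y\nabla_Y\beta(x,y)+O_3 .$$
Let $m$ be the highest order of derivative occurring in this identity or in Lemma \ref{lemma4}. A monomial of weight at least $3$ either contains $E$ or has at least three torsion factors. So the $O_3$ terms are bounded by $C(b^3+\delta)$. It follows that $|\beta|^2\leq C(b^3+\delta)$ and $|T|^2\leq C(b|\beta|+b^3+\delta)$, which proves the proposition.
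\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

To use Proposition \ref{prop1}, we must bound the derivatives of $T$ by $T$ itself, with no assumption on the curvature or the injectivity radius.

\begin{lemma}\label{lemma5}
Let $|c|\leq1$, $s\leq s_0$, $0<r\leq1$ and $k\geq1$. Suppose that the ball $B(o,r)$ is relatively compact, and that on it $|T|\leq a\leq\Lambda$ and $|\nabla^jE|\leq\delta\leq1$ for $0\leq j\leq k+1$. Then
$$|\nabla^jT|(o)\leq C(n,s_0,k,\Lambda)\,r^{-j}(a+\delta),\qquad0\leq j\leq k .$$
\end{lemma}

\begin{proof}
Define $\cL T=g(\nabla_p\nabla_YT(x,y),Y)$. By (\ref{SP}) and (\ref{dP}),
\begin{equation}\label{ell}
\cL T=c*T+T*\nabla T+T*T*T+T*E+\nabla E .
\end{equation}
Here each term stands for a universal linear combination of contractions, and we do not distinguish $T$ from $\overline T$. At a real covector $\theta\neq0$, the symbol of $\cL$ sends $T$ to the polynomial $\theta(p)\theta(Y)g(T(x,y),Y)$. The symbol is therefore injective. So $\cL$ satisfies the interior $W^{2,q}$ estimates, by the Mikhlin multiplier theorem and freezing of coefficients.

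\smallskip
{\em Step 1.} Assume in addition that $r=1$, $a\leq1$ and $|\nabla T|\leq1$. Then $R$ is bounded, and so is the Riemannian curvature. Pull everything back by $\exp_o$ to a ball of uniform radius in the tangent space. The injectivity radius at its center is bounded below.

Fix an exponent $q>2n$. On a smaller uniform ball there are harmonic coordinates in which $g$ is uniformly positive and bounded in $W^{2,q}$, see \cite{JK}, \cite{An}. Both $\nabla^gJ$ and $\nabla-\nabla^g$ are linear in $T$. Hence $J$ is bounded in $W^{2,q}$, and the coefficients of $\nabla$ are bounded in $W^{1,q}$. For concentric balls $B'\Subset B$ we therefore have
$$\|F\|_{W^{2,q}(B')}\leq C\big(\|\cL F\|_{L^q(B)}+\|F\|_{L^\infty(B)}\big).$$
This applies to $F=\nabla^jT$, with the additional slots treated as parameters.

By (\ref{ell}), $\|T\|_{W^{2,q}}\leq C(a+\delta)$. Now differentiate (\ref{ell}) $j$ times and commute the derivatives. Apart from terms linear in $\nabla^{j+1}E$, every term of $\cL\nabla^jT$ contains a factor $\nabla^iT$ with $i\leq j+1$, and the order $j+1$ occurs only in $T*\nabla^{j+1}T$. Since $W^{2,q}\subset C^1$, induction on shrinking balls gives $\|\nabla^jT\|_{W^{2,q}}\leq C(a+\delta)$ for $j\leq k$.

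\smallskip
{\em Step 2.} In general, let $\ell^2$ be the maximum of $(r-d(o,\cdot))^2|\nabla T|$ on the ball, attained at a point $o'$. Suppose that $\ell\geq1+\Lambda$, and put
$$\rho=\tfrac12|\nabla T(o')|^{-1/2}=\frac{r-d(o,o')}{2\ell}.$$
Then $|\nabla T|\leq\rho^{-2}$ on $B(o',\rho)$. Step 1 applies to the metric $\rho^{-2}g$, for which $a,\delta,c$ become $\rho a,\rho^2\delta,\rho^2c$. It gives
$$\tfrac14=\rho^2|\nabla T(o')|\leq C(\rho a+\rho^2\delta)\leq C(1+\Lambda)/\ell .$$
So $\ell$ is bounded, and $|\nabla T|\leq Cr^{-2}$ on $B(o,r/2)$. Finally, apply Step 1 at $o$ at the scale $r/C'$, for a large constant $C'$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Scale $g$ so that $c=\pm1$, and let $B(o,r)$ be the given ball. We may assume $\eps\leq1$. Put
$$r_j=\frac r2(1+2^{-j}),\qquad a_j=\sup_{B(o,r_j)}|T| .$$
Since $E=0$, Lemma \ref{lemma5} shows that $T$ and its first $m$ derivatives are bounded on $B(o,r_{j+1})$ by $b=C2^{mj}a_j$. Proposition \ref{prop1} gives $a_{j+1}\leq Cb^{5/4}$ when $b\leq1$, and this inequality is trivial when $b>1$. Hence
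$$a_{j+1}\leq C_1\,4^{mj}a_j^{5/4},\qquad C_1=C_1(n,s_0,r).$$
Choose $\eps$ so small that $C_1a_0^{1/4}\leq4^{-4m}$. By induction, $a_j\leq4^{-4mj}a_0$ for all $j$. Therefore $T=0$ on $B(o,r/2)$.

It remains to note that $g$ is real analytic, as in the Chern case \cite{QT}, \cite{WZ}. In holomorphic coordinates, (\ref{SP}) says that the symmetrization of $\partial_i\partial_{\bar j}g_{k\bar\ell}$ in $i,k$ and in $j,\ell$ is an analytic function of $g$ and its first derivatives. This second order operator has constant coefficients and injective symbol. Applying its formal adjoint gives a determined analytic elliptic system of order four, so $g$ is analytic by \cite{Mo}. As $M$ is connected, $T$ vanishes identically.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Take $k=m+1$, and put $a=\sup|T|$ and $\delta=\max_{j\leq k}\sup|\nabla^jE|$. We may assume $\delta\leq a^2$. By Lemma \ref{lemma5} on unit balls, $|\nabla^jT|\leq Ca$ for $j\leq m$, and $Ca\leq1$ when $\eps$ is small. Proposition \ref{prop1} then gives
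$$a^2\leq C\big(a^{5/2}+a\,\delta^{1/2}+\delta\big).$$
For small $\eps$, this implies $a^2\leq C\delta$. The optimality of the exponent follows from the next proposition.
\end{proof}

\begin{proposition}\label{prop2}
Let $g$ be the Fubini--Study metric on $\mathbb{CP}^n$, $n\geq2$, with $c=1$. There is a smooth family of Hermitian metrics $g_t$ with $g_0=g$ such that, for small $t$, $\sup|T|\geq|t|/C$ and $\|E\|_{C^k}=O(t^2)$ for every $k$ and every $D$.
\end{proposition}

\begin{proof}
In homogeneous coordinates $Z$ and affine coordinates $\zeta_i=Z_i/Z_0$, consider the smooth $(0,1)$-form
$$\alpha=\frac{Z_0^2\,(\overline Z_1d\overline Z_2-\overline Z_2d\overline Z_1)}{|Z|^4}=\frac{\overline\zeta_1d\overline\zeta_2-\overline\zeta_2d\overline\zeta_1}{(1+|\zeta|^2)^2}.$$
The Christoffel symbols satisfy $\Gamma(Y,Y)=-2\,\partial_Y\log(1+|\zeta|^2)\,Y$, so $\nabla_Y\alpha(Y)=0$. Put $h(x,Y)=\nabla_x\alpha(Y)$.

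We have $R_{xY}x=c\,\xi(x)x$ and $R_{xY}Y=-c\,\xi(x)Y$. By (\ref{Ric}), it follows that $\nabla_Yh(x,Y)=-c\,\xi(x)\alpha(Y)$, and then that
$$\nabla_Y\nabla_xh(x,Y)=\nabla_x\nabla_Yh(x,Y)=-c\,\xi(x)h(x,Y).$$
The linearization of $R(x,Y,x,Y)-c\,g(x,Y)^2$ in the direction $h$ is therefore
$$-\nabla_Y\nabla_xh(x,Y)+h(R_{xY}x,Y)-2c\,\xi(x)h(x,Y)=0 .$$
By conjugation, the same holds for the Hermitian adjoint $h^*$. Set $g_t=g+t(h+h^*)$. Since $v$ is quadratic in the torsion, (\ref{SP}) gives $E=O(t^2)$.

The fundamental form of $g_t$ satisfies $\partial\omega_t=-\sqrt{-1}\,t\,\partial\overline\partial\,\overline\alpha$. If this vanished for some $t\neq0$, then $\partial\overline\alpha$ would be a holomorphic $2$-form on $\mathbb{CP}^n$, hence zero. But $\partial\overline\alpha\neq0$ at $\zeta=0$. So $\sup|T|\geq|t|/C$.
\end{proof}

These deformations were suggested by Hitchin's construction of generalized K\"ahler structures from holomorphic bivectors \cite{Hi}.

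\section{Space forms of dimension $3$}

We use the following result of Qin and Tian \cite[Theorem C]{QT}: {\em a smooth Hermitian metric on a complex threefold with nonzero constant Chern holomorphic sectional curvature is K\"ahler.} It requires neither compactness nor completeness.

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
Suppose the theorem fails for some $\Lambda$. After scaling and passing to a subsequence, there are non-K\"ahler $D_i$-space forms $(M_i^3,g_i)$ with the same constant $c=\pm1$ and with $1\geq s(D_i)\to0$. Moreover, $|T|\leq\Lambda$ on relatively compact balls $B(o_i,1)$.

Apply Theorem \ref{thm1} with $s_0=1$ and $r=\frac12$. It gives points $o_i'\in B(o_i,\frac12)$ at which $|T|^2>\eps$, with $\eps$ independent of $i$. By Lemma \ref{lemma5}, all covariant derivatives of $T$ are uniformly bounded on $B(o_i',\frac14)$. The same then holds for $J$ and for the Riemannian curvature.

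Pull back by $\exp_{o_i'}$ to a small fixed ball in $\mathbb R^6$. A subsequence of the Hermitian structures converges smoothly there. By (\ref{SP}), the limit has constant Chern holomorphic sectional curvature $c$. It also has $|T|^2\geq\eps$ at the origin. This contradicts the result of Qin and Tian.
\end{proof}

The conjecture remains open for $s\neq0$ when the torsion is large. By Theorem \ref{thm1}, a counterexample must have $|T|^2>\eps|c|$ somewhere in every ball of radius $|c|^{-1/2}$. For the Levi-Civita connection, a full proof has to use compactness. For the Bismut connection, we do not know any non-K\"ahler space form with $c\neq0$, even locally.

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, {\em Convergence and rigidity of manifolds under Ricci curvature bounds,} Invent. Math. {\bf 102} (1990).

\bibitem{ADM} V. Apostolov, J. Davidov and O. Mu\v skarov, {\em Compact self-dual Hermitian surfaces,} Trans. Amer. Math. Soc. {\bf 348} (1996).

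\bibitem{BPT} G. Barbaro, F. Pediconi and N. Tardini, {\em Pluriclosed manifolds with parallel Bismut torsion,} arXiv:2406.07039.

\bibitem{CN} H. Chen and X. Nie, {\em Compact Hermitian surfaces with pointwise constant Gauduchon holomorphic sectional curvature,} Math. Z. {\bf 302} (2022).

\bibitem{CZ1} S. Chen and F. Zheng, {\em On Strominger space forms,} J. Geom. Anal. {\bf 32} (2022).

\bibitem{CZ2} S. Chen and F. Zheng, {\em Canonical metric connections with constant holomorphic sectional curvatures,} Pacific J. Math. {\bf 334} (2025).

\bibitem{CZ3} S. Chen and F. Zheng, {\em Locally conformally K\"ahler manifolds with constant Levi-Civita or Bismut holomorphic sectional curvature,} arXiv:2608.01893.

\bibitem{Hi} N. Hitchin, {\em Instantons, Poisson structures and generalized K\"ahler geometry,} Comm. Math. Phys. {\bf 265} (2006).

\bibitem{JK} J. Jost and H. Karcher, {\em Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen,} Manuscripta Math. {\bf 40} (1982).

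\bibitem{Mo} C. B. Morrey, {\em On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I,} Amer. J. Math. {\bf 80} (1958).

\bibitem{QT} X. Qin and Y. Tian, {\em Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples,} arXiv:2609.25762.

\bibitem{RZ} P. Rao and F. Zheng, {\em Pluriclosed manifolds with constant holomorphic sectional curvature,} Acta Math. Sin. (Engl. Ser.) {\bf 38} (2022).

\bibitem{SS} T. Sato and K. Sekigawa, {\em Hermitian surfaces of constant holomorphic sectional curvature,} Math. Z. {\bf 205} (1990).

\bibitem{WZ} Q. Wang and F. Zheng, {\em Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler,} arXiv:2612.20899.

\bibitem{ZZ} Q. Zhao and F. Zheng, {\em Bismut K\"ahler-like manifolds of dimension $4$ and $5$,} arXiv:2303.09267.

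\end{thebibliography}

\end{document}
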